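\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem{question}{Question}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\e}{\varepsilon}

\title[Unknotting by homotopy is undecidable]
{Unknotting by homotopy in a subspace of the 3-sphere is undecidable}
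\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A knot in a subspace of the 3-sphere $S^3$ is transient if some homotopy within the subspace turns it into the trivial knot of $S^3$. We construct a handlebody in $S^3$ for which no algorithm decides whether a given knot is transient. For the proof, we reduce Hilbert's tenth problem to the question whether a homomorphism from a finitely presented group to $\Z^2$ lifts to the free group of rank two. The same reduction yields a closed hyperbolic 3-manifold for which no algorithm decides whether two given second homology classes can be represented by disjoint surfaces.
\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57K10; 57K30, 20F10, 03D35
\end{small}

\section*{Introduction}

Haken \cite{Hak61} found an algorithm that decides whether a knot in the 3-sphere $S^3$ is trivial. Many of the basic decision problems of 3-dimensional topology have since been solved in the affirmative. Among them are the homeomorphism problem for compact orientable 3-manifolds and the conjugacy problem for their fundamental groups, see Aschenbrenner-Friedl-Wilton \cite{AFW15}. In particular, one can decide whether two knots in a compact 3-submanifold of $S^3$ are homotopic there. Matou\v{s}ek-Sedgwick-Tancer-Wagner \cite{MSTW18} showed that embeddability of a 3-manifold in $S^3$ is decidable as well. In this paper we prove that two of these solvable problems, triviality and homotopy of knots, combine to give an unsolvable one.

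Consider a knot $K$ in a compact, connected 3-submanifold $M$ of $S^3$. In the terminology of Letscher \cite{Let12}, $K$ is {\it transient in $M$} if some homotopy within $M$ carries it to a knot that is trivial in $S^3$, and {\it persistent in $M$} if there is no such homotopy. Koda-Ozawa \cite{KO16} proved that all knots in a proper submanifold $M$ are transient exactly when the exterior of $M$ consists of handlebodies. This condition can be tested by normal surface theory. For an individual knot, several obstructions to transience are known: Letscher's persistent Alexander polynomial, the essential surfaces and laminations of \cite{KO16}, and the homology of branched covers used by Eudave-Mu\~noz and Segura-Aguilar \cite{ES23}. In \cite[Section 6]{KO16} the problem is posed of finding further methods that detect persistence. Our main theorem shows that no effective method can be complete, even in one fixed handlebody.

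\begin{citingtheorem}[Theorem \ref{thm:main}]
Let $\mathcal{R} \subset \N$ be a recursively enumerable set and $J$ a non-trivial knot. There exist a handlebody $V \subset S^3$ and a computable sequence of knots $K_0, K_1, \ldots$ in $V$ with the following properties.
\begin{enumerate}
\item If $n \in \mathcal{R}$, then $K_n$ is transient in $V$.
\item If $n \notin \mathcal{R}$, then every knot homotopic to $K_n$ in $V$ has $J$ as a companion. In particular, $K_n$ is persistent in $V$.
\end{enumerate}
\end{citingtheorem}

Choosing a non-recursive set $\mathcal{R}$, we obtain a handlebody in which transience is undecidable. The trivial knot can be replaced here by any prescribed knot type (Corollary \ref{cor:undecidable}). It also follows that the transient systems of arcs, by which the transient number of a knot is defined in \cite{KO16}, cannot be recognized algorithmically (Corollary \ref{cor:systems}).

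The proof passes through group theory. The knot $K_n$ lifts, in a suitable covering space, to a link whose components lie on the two sides of a Heegaard surface. If $K_n$ is transient, spanning disks for two of these components define a homomorphism to the free group $F$ of rank two, and its abelianization is dictated by linking numbers. We are thus led to ask whether a given homomorphism from a finitely presented group to $\Z^2$ lifts to $F$. In Section \ref{sec:lifting} we show that this problem is undecidable.

Makanin \cite{Mak82} proved that solvability of equations in $F$ is decidable. Ciobanu-Garreta \cite{CG22}, following B\"uchi-Senger \cite{BS88}, proved that it becomes undecidable when linear conditions on the exponent sums of the unknowns are allowed. We borrow their encoding of multiplication, but their theorem does not apply to our problem. They store integers as exponent sums of unknowns, whereas for us every exponent sum is a linking number and is fixed in advance. The new point is to store integers in conjugators that are not among the unknowns, and to recover these conjugators from traces.

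Sections \ref{sec:Heegaard} and \ref{sec:transient} contain the topological part of the proof. In Section \ref{sec:surfaces} we apply the lifting problem to closed 3-manifolds.

\begin{citingtheorem}[Theorem \ref{thm:surfaces}]
For every recursively enumerable set $\mathcal{R} \subset \N$, there exist a closed, orientable, hyperbolic $3$-manifold $W$ and classes $\alpha_1, \alpha_2, \alpha_3 \in H_2(W;\Z)$ such that, for $n \in \N$, the classes $\alpha_1 + n \alpha_3$ and $\alpha_2$ can be represented by disjoint oriented surfaces if and only if $n \in \mathcal{R}$.
\end{citingtheorem}

This contrasts with earlier positive results on disjoint representatives. Gadgil \cite{Gad04} gave an algorithm for the analogous problem on spheres in a connected sum of copies of $S^2 \times S^1$. Lackenby \cite{Lac14} showed that any two distinct non-zero classes in $H_2(M, \partial M; \Z/2)$ have disjoint representatives when $M$ is a compact orientable 3-manifold with the mod 2 homology of a handlebody. We close with some consequences and questions in Section \ref{sec:remarks}.

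\begin{notation}
Manifolds and maps are piecewise linear, and a knot in a 3-manifold lies in its interior. A knot or submanifold is given to an algorithm as a subcomplex of a triangulation. We write $\Int X$ for the interior and $\Nbd(X)$ for a closed regular neighborhood of $X$. We set $\N = \{0,1,2,\ldots\}$ and $[u,v] = uvu^{-1}v^{-1}$. A non-trivial knot $J$ is a {\it companion} of a knot $K$ if $S^3 \setminus K$ contains an incompressible torus that bounds a copy of the exterior of $J$. The case $K = J$ is allowed. The trivial knot has no companion.
\end{notation}

\section{Lifting homomorphisms to the free group of rank two}
\label{sec:lifting}

Let $F$ be the free group on $a$ and $b$, and let $\ab : F \to \Z^2$ be the abelianization, with $\ab(a) = (1,0)$ and $\ab(b) = (0,1)$. A {\it lift} of a homomorphism $\theta : \Gamma \to \Z^2$ is a homomorphism $\varphi : \Gamma \to F$ with $\ab \circ \varphi = \theta$.

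Let $\K = \Q((\e))$ be the field of formal Laurent series, and set
\[
E_1 = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
E_2 = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}, \qquad
E_3 = E_1E_2 - E_2E_1 .
\]
We regard $F$ as a subgroup of $SL_2(\K)$ by putting $a = I + \e E_1$ and $b = I + \e E_2$. This representation is faithful because it is so at $\e = 2$. If $u \in F$ and $\ab(u) = (k,l)$, then
\begin{equation}
\label{eq:first}
u = I + \e (kE_1 + lE_2) + O(\e^2).
\end{equation}
In particular $\Tr u \equiv 2 \pmod{\e}$. The group $[F,F]$ is generated by the conjugates of $[a,b] = I + \e^2 E_3 + O(\e^3)$, so each $v \in [F,F]$ has the form
\begin{equation}
\label{eq:second}
v = I + \e^2 k E_3 + O(\e^3), \qquad k \in \Z .
\end{equation}

We recall some standard linear algebra. For $d, u \in SL_2(\K)$, the Cayley-Hamilton theorem shows that $I, d, u, du$ span a subalgebra of $M_2(\K)$, with multiplication rules that depend only on $\Tr d$, $\Tr u$ and $\Tr(du)$. If this subalgebra is proper, then by Burnside's theorem $d$ and $u$ have a common eigenvector over the algebraic closure, and so generate a solvable group. Two non-commuting elements of $F$ generate a free group of rank two. Hence
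\begin{equation}
\label{eq:basis}
\text{if $d, u \in F$ do not commute, then $I, d, u, du$ is a basis of $M_2(\K)$.}
\end{equation}

The first lemma deduces a simultaneous conjugacy from finitely many separate ones. It serves the same purpose as the test words of Ivanov \cite{Iva98}, but uses words with non-zero abelianization.

\begin{lemma}
\label{lem:traces}
Let $d, u_1, \ldots, u_l, u_1', \ldots, u_l' \in F$, where $d$ and $u_1$ do not commute. Suppose that $du^k$ is conjugate to $d(u')^k$ for $k = 1,2$ and for each pair $(u,u')$ of the form $(u_j, u_j')$ or $(u_1u_j, u_1'u_j')$. Then there exists $G \in GL_2(\K)$ such that $G^{-1}dG = d$ and $G^{-1}u_jG = u_j'$ for all $j$.
\end{lemma}
\begin{proof}
Let $(u,u')$ be one of these pairs. We have
\[ \Tr(du^2) + \Tr d = \Tr(du) \Tr u, \]
and the same identity holds for $u'$. Since $\Tr(du) = \Tr(du') \neq 0$, it follows that $\Tr u = \Tr u'$.

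In particular, the linear map that sends the basis $I, d, u_1, du_1$ to $I, d, u_1', du_1'$ is an algebra endomorphism of $M_2(\K)$. By the Skolem-Noether theorem it has the form $X \mapsto G^{-1}XG$. The trace equalities above give
\[ \Tr(X G^{-1}u_jG) = \Tr(X u_j') \qquad \text{for } X = I,\ d,\ u_1',\ du_1'. \]
These four matrices form a basis and the trace form is non-degenerate. Thus $G^{-1}u_jG = u_j'$.
\end{proof}

The matrix $G$ need not belong to $F$. The next lemma nevertheless attaches an integer to it.

\begin{lemma}
\label{lem:integer}
Let $A, B \in F$ satisfy $\ab(A) = (1,0)$ and $\ab(B) = (0,1)$. Suppose that $G \in GL_2(\K)$ commutes with $A$, and that $BG$ is a scalar multiple of $GBv$ for some $v \in [F,F]$. Then a scalar multiple of $G$ has the form $I + \e z E_1 + O(\e^2)$ with $z \in \Z$. The same holds when the roles of $A$ and $B$ are exchanged and $E_1$ is replaced by $E_2$.
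\end{lemma}
\begin{proof}
Write $G^{-1}BG = \kappa Bv$. Determinants give $\kappa = \pm 1$, and traces modulo $\e$ then give $\kappa = 1$. After multiplying by a scalar, we have $G = G_0 + \e G_1 + O(\e^2)$ with $G_0 \neq 0$. The coefficients of $\e$ in $AG = GA$ and $BG = GBv$ show that $G_0$ commutes with $E_1$ and $E_2$. So $G_0$ is scalar, and we may assume $G_0 = I$.

The coefficient of $\e^2$ in $AG - GA = 0$ shows that $G_1$ commutes with $E_1$. Thus $G_1 = zE_1 + cI$ with $z, c \in \Q$. By \eqref{eq:second}, the coefficient of $\e^2$ in $BG - GB = GB(v - I)$ gives $-zE_3 = kE_3$ with $k \in \Z$. Hence $z \in \Z$, and $(1 + c\e)^{-1}G$ has the required form. The second assertion is proved in the same way.
\end{proof}

\begin{theorem}
\label{thm:lifting}
Let $\mathcal{R} \subset \N$ be recursively enumerable. There exists a finitely presented group $\Gamma = \langle x_1, \ldots, x_g \mid r_1, \ldots, r_m \rangle$ such that, for each $n \in \N$, the assignment
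\[ x_1 \mapsto (1,0), \quad x_2 \mapsto (0,1), \quad x_3 \mapsto (n,0), \quad x_k \mapsto (0,0) \quad (k \geqslant 4) \]
defines a homomorphism $\theta_n : \Gamma \to \Z^2$ with the following properties.
\begin{enumerate}
\item If $n \in \mathcal{R}$, then $\theta_n$ has a lift $\varphi$ with $\varphi(x_1) = a$ and $\varphi(x_2) = b$.
\item If $\theta_n$ has any lift, then $n \in \mathcal{R}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat70}, $\mathcal{R}$ is the set of those $n \in \N$ for which a fixed integer polynomial equation $P(n, z_1, z_2, \ldots) = 0$ has a solution in integers. Introducing further unknowns, we obtain a finite system $\mathcal{D}$ of equations of the forms
\[ z_i = 1, \qquad z_i + z_j = z_k, \qquad z_iz_j = z_k \]
such that $n \in \mathcal{R}$ if and only if $\mathcal{D}$ has an integer solution with $z_0 = n$.

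We first translate $\mathcal{D}$ into equations between positive words. For each unknown $z_i$ take two {\it hidden letters} $s_i$ and $t_i$. The {\it visible letters} are $x_1$, $x_2$, $x_3$ and the auxiliary letters denoted by $v$ below. A new auxiliary letter is used in each equation. The equations are:
\begin{itemize}
\item[(E1)] $x_2s_i = s_ix_2v$ and $x_1t_i = t_ix_1v$, for each $i$;
\item[(E2)] $(x_1x_2)(s_it_iv) = (s_it_iv)(x_1x_2)$, for each $i$;
\item[(E3)] $s_0 = x_3$;
\item[(E4)] $s_i = x_1$, for each equation $z_i = 1$ of $\mathcal{D}$;
\item[(E5)] $s_is_j = s_k$, for each equation $z_i + z_j = z_k$ of $\mathcal{D}$;
\item[(E6)] $(s_ix_2)(s_kt_jv) = (s_kt_jv)(s_ix_2)$, for each equation $z_iz_j = z_k$ of $\mathcal{D}$.
\end{itemize}
Let $\mathcal{W}$ be the finite set consisting of the empty word $\emptyset$, all letters, and all initial segments of both sides of these equations.

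The generators of $\Gamma$ are the visible letters, two generators $p_w$ and $q_w$ for each $w \in \mathcal{W}$, and the generators $h$ introduced in (R4). The hidden letters are not generators. The relations are as follows.
\begin{itemize}
\item[(R1)] $p_\emptyset = [x_1,x_2]$ and $q_\emptyset = [x_1,x_2^2]$.
\item[(R2)] $p_{w\ell} = \ell^{-1}p_w\ell$ and $q_{w\ell} = \ell^{-1}q_w\ell$, whenever $\ell$ is a visible letter and $w\ell \in \mathcal{W}$.
\item[(R3)] $p_w = p_{w'}$ and $q_w = q_{w'}$, for each equation $w = w'$ in (E1)--(E6).
\item[(R4)] Let $\ell$ be a hidden letter. Put $d = x_1$ if $\ell = s_i$, and $d = x_2$ if $\ell = t_i$. List the pairs $(p_w, p_{w\ell})$ and $(q_w, q_{w\ell})$ with $w\ell \in \mathcal{W}$ as $(u_1,u_1'), \ldots, (u_l,u_l')$, starting with $(p_\emptyset, p_\ell)$. For $k = 1,2$ and each pair $(u,u')$ of the form $(u_j,u_j')$ or $(u_1u_j,u_1'u_j')$, take a new generator $h$ and the relation
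\[ h^{-1} \, du^k \, h = d(u')^k . \]
\end{itemize}
Name the generators other than $x_1,x_2,x_3$ as $x_4, \ldots, x_g$. The assignment $\theta_n$ respects every relation, so it defines a homomorphism.

Suppose first that $(z_i)$ is an integer solution of $\mathcal{D}$ with $z_0 = n$. Assign to each letter $\ell$ an element $\hat{\ell} \in F$ by
\[ \hat{x}_1 = a, \quad \hat{x}_2 = b, \quad \hat{x}_3 = a^n, \quad \hat{s}_i = a^{z_i}, \quad \hat{t}_i = b^{z_i}. \]
In (E1) define $\hat{v}$ by solving the equation. In (E2) define it by $\hat{s}_i\hat{t}_i\hat{v} = (ab)^{z_i}$, and in (E6) by $\hat{s}_k\hat{t}_j\hat{v} = (a^{z_i}b)^{z_j}$. Then (E1)--(E6) hold in $F$. Moreover each $\hat{v}$ lies in $[F,F]$; in (E6) this is because $z_iz_j = z_k$. Extend the notation $\hat{w}$ multiplicatively to words. Put $\varphi(\ell) = \hat{\ell}$ for visible letters, and
\[ \varphi(p_w) = \hat{w}^{-1}[a,b]\hat{w}, \qquad \varphi(q_w) = \hat{w}^{-1}[a,b^2]\hat{w}. \]
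The relations (R1)--(R3) then hold. In (R4) we have $\hat{\ell} = \hat{d}^{\,z}$ for some $z \in \Z$, and $\varphi(u') = \hat{d}^{\,-z}\varphi(u)\hat{d}^{\,z}$. So the relation is satisfied by
\[ \varphi(h) = \bigl(\hat{d} \, \varphi(u)^k\bigr)^{-z} \, \hat{d}^{\,z} . \]
This element lies in $[F,F]$ because $\varphi(u)$ does. Thus $\varphi$ is a lift of $\theta_n$, and (1) is proved.

Next suppose that $\varphi$ is an arbitrary lift of $\theta_n$. Write $\bar{u} = \varphi(u)$ for $u \in \Gamma$. The elements $\bar{x}_1$ and $\bar{x}_2$ have independent abelianizations, so they do not commute, and hence freely generate a subgroup of $F$. By (R1), $\bar{p}_\emptyset$ commutes with none of $\bar{x}_1$, $\bar{x}_2$, $\bar{q}_\emptyset$.

For each hidden letter $\ell$, the relations (R4) and Lemma \ref{lem:traces} provide a matrix $\bar{\ell} \in GL_2(\K)$ that commutes with $\bar{d}$ and satisfies
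\[ \bar{p}_{w\ell} = \bar{\ell}^{-1}\bar{p}_w\bar{\ell}, \qquad \bar{q}_{w\ell} = \bar{\ell}^{-1}\bar{q}_w\bar{\ell} \qquad (w\ell \in \mathcal{W}). \]
By (R2) the same formulas hold for visible letters. Let $\bar{w}$ denote the product of the matrices of the letters of a word $w$. Induction on length gives $\bar{p}_w = \bar{w}^{-1}\bar{p}_\emptyset\bar{w}$ and $\bar{q}_w = \bar{w}^{-1}\bar{q}_\emptyset\bar{w}$ for all $w \in \mathcal{W}$. By \eqref{eq:basis}, only scalar matrices commute with both $\bar{p}_\emptyset$ and $\bar{q}_\emptyset$. Therefore (R3) implies that
\begin{equation}
\label{eq:projective}
\text{$\bar{w}$ is a scalar multiple of $\bar{w}'$ for each equation $w = w'$ in (E1)--(E6).}
\end{equation}

By (E1) and Lemma \ref{lem:integer}, we may rescale the matrices of the hidden letters so that
\[ \bar{s}_i = I + \e z_iE_1 + O(\e^2), \qquad \bar{t}_i = I + \e z_i'E_2 + O(\e^2) \]
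for some integers $z_i$ and $z_i'$. Together with \eqref{eq:first}, this shows that for every word $w$
\[ \bar{w} = I + \e \bigl(\lambda_1(w)E_1 + \lambda_2(w)E_2\bigr) + O(\e^2), \]
where $\lambda = (\lambda_1,\lambda_2)$ is additive, agrees with $\theta_n$ on visible letters, and satisfies $\lambda(s_i) = (z_i,0)$ and $\lambda(t_i) = (0,z_i')$.

The scalar in \eqref{eq:projective} is $1 + O(\e)$. Comparing the traceless parts of the coefficients of $\e$, we get $\lambda(w) = \lambda(w')$. Hence (E3)--(E5) show that $z_0 = n$ and that the $z_i$ satisfy the linear equations of $\mathcal{D}$.

The equations (E2) and (E6) have the form $w_1w_2 = w_2w_1$. For these the scalar is $\pm 1$ by determinants, and so it is $1$. The coefficient of $\e^2$ in $\bar{w}_1\bar{w}_2 - \bar{w}_2\bar{w}_1$ is $\det(\lambda(w_1),\lambda(w_2))E_3$, so this determinant vanishes. For (E2) the two vectors are $(1,1)$ and $(z_i,z_i')$, whence $z_i' = z_i$. For (E6) they are $(z_i,1)$ and $(z_k,z_j')$, whence $z_iz_j = z_k$. Thus $(z_i)$ solves $\mathcal{D}$, and $n \in \mathcal{R}$.
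\end{proof}

\section{Homeomorphisms preserving a Heegaard surface}
\label{sec:Heegaard}

In this section and the next we use the following standard model.
\begin{itemize}
\item $S^3 = N \cup (\Sigma \times [-1,1]) \cup H$ is the standard Heegaard splitting of genus $g \geqslant 2$ with a thickened surface. Here $N$ and $H$ are handlebodies with $\partial N = \Sigma \times \{-1\}$ and $\partial H = \Sigma \times \{1\}$.
\item $D \subset \Sigma$ is a disk, and $\Sigma^\circ = \Sigma \setminus \Int D$ is a boundary connected sum of $g$ one-holed tori.
\item $\pi = \pi_1(\Sigma^\circ)$, based on $\partial D$, is free on $x_1, y_1, \ldots, x_g, y_g$, where $x_i$ and $y_i$ are carried by the $i$-th torus. The boundary represents $c_1c_2 \cdots c_g$, where $c_i = [x_i,y_i]$.
\item In the interior of the $i$-th torus, $x_i$ and $y_i$ are freely homotopic to simple closed curves $\xi_i$ and $\eta_i$. The curves $\xi_i \times \{1\}$ bound disjoint disks in $H$, and the curves $\eta_i \times \{-1\}$ bound disjoint disks in $N$.
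\end{itemize}
Thus $\pi_1(N)$ is the quotient of $\pi$ that is free on the $x_i$, and $\pi_1(H)$ is the quotient that is free on the $y_i$. The contractible sets $D \times \{\pm 1\}$ serve as base points. We orient $S^3$ so that $\lk(x_i,y_j) = \delta_{ij}$ for the loops $x_i$ in $N$ and $y_j$ in $H$.

Let $\mathcal{G}$ be the group of automorphisms of $\pi$ that fix $c_1 \cdots c_g$ and preserve the kernels of both $\pi \to \pi_1(N)$ and $\pi \to \pi_1(H)$. We call a homeomorphism of $S^3$ {\it admissible} if it preserves each of $N$ and $H$ and is the identity on $D \times [-1,1]$.

\begin{lemma}
\label{lem:realization}
For each element of $\mathcal{G}$, there is an admissible homeomorphism that induces the same automorphisms of $\pi_1(N)$ and $\pi_1(H)$.
\end{lemma}
\begin{proof}
By the Dehn-Nielsen theorem for surfaces with boundary \cite[Section 5.7]{ZVC80}, the element is induced by a homeomorphism of $\Sigma^\circ$ that fixes the boundary pointwise. Extend it by the identity over $D$, and as a product over $\Sigma \times [-1,1]$. It sends the boundary of a complete meridian system of $N$ to curves that are null-homotopic in $N$. By Dehn's lemma these curves bound disjoint disks, which cut $N$ into a ball. So the homeomorphism extends over $N$. It extends over $H$ for the same reason.
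\end{proof}

The next lemma changes the marking of one handlebody without changing that of the other. The automorphisms in its proof are algebraic forms of the familiar exchanges and slides of handles, cf. Powell \cite{Pow80}.

\begin{lemma}
\label{lem:one side}
Let $u_3, \ldots, u_g$ lie in the commutator subgroup of $\langle x_1,x_2 \rangle \subset \pi_1(N)$. There exists an admissible homeomorphism that induces the identity on $\pi_1(H)$, and that acts on $\pi_1(N)$ by fixing $x_1$, $x_2$ and sending $x_k$ to $x_ku_k$ for $k \geqslant 3$.
\end{lemma}
\begin{proof}
Define endomorphisms $\sigma_1, \ldots, \sigma_{g-1}$ and $\rho$ of $\pi$ as follows, where the generators not displayed are fixed:
\begin{align*}
\sigma_i &: (x_i,\, y_i,\, x_{i+1},\, y_{i+1}) \mapsto (c_ix_{i+1}c_i^{-1},\ c_iy_{i+1}c_i^{-1},\ x_i,\ y_i), \\
\rho &: (x_1,\, y_1,\, x_2,\, y_2) \mapsto (c_1x_2x_1^{-1},\ x_1y_2x_1^{-1},\ x_1,\ y_2y_1).
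\end{align*}
They are surjective, and hence are automorphisms. Clearly $\sigma_i$ fixes $c_ic_{i+1}$. Using $c_1^{-1}x_1 = y_1x_1y_1^{-1}$, we compute
\[ \rho(c_1) = c_1x_2y_2x_2^{-1} \cdot y_1x_1y_1^{-1}y_2^{-1}x_1^{-1}, \qquad
\rho(c_2) = x_1y_2y_1x_1^{-1}y_1^{-1} \cdot y_2^{-1}, \]
so $\rho$ fixes $c_1c_2$. Each of these maps induces automorphisms of $\pi_1(N)$ and $\pi_1(H)$. Therefore they belong to $\mathcal{G}$.

On both quotients, $\sigma_i$ exchanges the indices $i$ and $i+1$. The composite $\rho \circ \sigma_1$ acts on $\pi_1(N)$ by $x_2 \mapsto x_2x_1^{-1}$ and on $\pi_1(H)$ by $y_1 \mapsto y_2y_1$. Inverting it and permuting the indices, we find for $k \geqslant 3$ and $i \in \{1,2\}$ an element $\mu_{k,i} \in \mathcal{G}$ that acts by
\[ x_k \mapsto x_kx_i \ \text{ on } \pi_1(N), \qquad y_i \mapsto y_k^{-1}y_i \ \text{ on } \pi_1(H). \]
Write $u_k$ as a word $u_k(x_1,x_2)$. Then $u_k(\mu_{k,1},\mu_{k,2})$ acts on $\pi_1(N)$ by $x_k \mapsto x_ku_k$. It acts trivially on $\pi_1(H)$, because the actions of $\mu_{k,1}$ and $\mu_{k,2}$ on $\pi_1(H)$ commute and $u_k$ is a product of commutators. Compose these elements for $k = 3, \ldots, g$ and apply Lemma \ref{lem:realization}.
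\end{proof}

\section{Transient knots in a handlebody with knotted tubes}
\label{sec:transient}

We begin with two elementary lemmas. The first extends the observation of \cite{KO16} that all knots in the exterior of a graph are transient.

\begin{lemma}
\label{lem:handles}
Let $M \subset M^+$ be compact $3$-submanifolds of $S^3$, where $M^+$ is obtained from $M$ by attaching $2$-handles and $3$-handles. Let $L \subset M$ and $L' \subset M^+$ be links that are homotopic in $M^+$. Then $L'$ is isotopic in $M^+$ to a link in $M$ that is homotopic to $L$ in $M$. In particular, a knot in $M$ is transient in $M$ if and only if it is transient in $M^+$.
\end{lemma}
\begin{proof}
By general position we can isotope $L'$ into $M$. For each component of $M$, the kernel of the map on fundamental groups induced by $M \subset M^+$ is normally generated by attaching circles of 2-handles. So, with suitable basings, each component of $L$ is homotopic in $M$ to the corresponding component of $L'$ multiplied by finitely many conjugates of attaching circles and their inverses. Each such multiplication is realized by sliding the component over a 2-handle, along a band in $M$ that follows the conjugating path. A slide is an isotopy of the link in $M^+$.
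\end{proof}

\begin{lemma}
\label{lem:locks}
Let $C_1, \ldots, C_l \subset S^3$ be disjoint copies of exteriors of non-trivial knots, and put $Y = S^3 \setminus \bigcup_i \Int C_i$. Let $K$ be a knot in $Y$ such that each $\partial C_i$ is compressible in $S^3 \setminus K$. Then $K$ has a Seifert surface $S \subset \Int Y$ for which $\pi_1(S) \to \pi_1(Y)$ is trivial.
\end{lemma}
\begin{proof}
We use induction on $l$. For $l = 0$ any Seifert surface will do. Let $l > 0$. By an innermost circle argument, one of the tori, say $\partial C_l$, has a compression disk $\delta$ in $S^3 \setminus K$ whose interior misses all the tori. Since $\partial C_l$ is incompressible in $C_l$, the disk $\delta$ lies in $Y$. The boundary of $A = \Nbd(C_l \cup \delta)$ is a sphere. So $A$ is a ball, and it is disjoint from $K$ and from $C_1, \ldots, C_{l-1}$.

Put $Y^+ = Y \cup C_l$. By induction, $K$ has a Seifert surface $S \subset \Int Y^+$ whose fundamental group maps trivially to $\pi_1(Y^+)$. We can push $S$ off the ball $A$ by an isotopy supported near $A$. Since $\pi_1(Y^+ \setminus A) \to \pi_1(Y^+)$ is an isomorphism and $Y^+ \setminus A \subset Y$, the assertion follows.
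\end{proof}

We now construct the handlebody. Fix a non-trivial knot $J$, an integer $m \geqslant 1$, and the model of Section \ref{sec:Heegaard}. Take a disk $D_0 \subset \Int D$ and disjoint disks $D_1, \ldots, D_{m+2} \subset \Int D_0$. Inside $D \times [-1,1]$ consider the balls
\[ B = D_0 \times [-\tfrac13,\tfrac13], \qquad
Q_i = \begin{cases} D_i \times [\tfrac13,1] & (i = 1,2), \\ D_i \times [-1,-\tfrac13] & (i \geqslant 3). \end{cases} \]
Let $T_i \subset Q_i$ be a regular neighborhood of a proper arc that joins the two ends of $Q_i$ and is tied in the knot $J$. The closure $C_i$ of $Q_i \setminus T_i$ is a copy of the exterior of $J$. Set
\[ V = N \cup H \cup B \cup T_1 \cup \cdots \cup T_{m+2} . \]
This is a handlebody of genus $2g + m$. The ball $B$ is joined to $H$ by two knotted tubes and to $N$ by $m$ knotted tubes.

Given $r_1, \ldots, r_m \in \pi_1(N)$, put
\[ w_1 = y_1, \quad w_2 = y_2 \ \in \pi_1(H), \qquad w_{j+2} = r_j \ \in \pi_1(N) \quad (1 \leqslant j \leqslant m). \]
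Let $\gamma_i$ be the loop in $V$ that starts in $B$, passes through $T_i$, runs along $w_i$, and returns to $B$ through $T_i$. We denote by $K(r_1,\ldots,r_m)$ any knot in $V$ that is freely homotopic to
\[ \gamma = \gamma_1\gamma_2 \cdots \gamma_{m+2}. \]
Finally, define $\theta : \pi_1(N) \to \Z^2$ by $\theta(x) = (\lk(x,y_1), \lk(x,y_2))$. Thus $\theta(x_1) = (1,0)$, $\theta(x_2) = (0,1)$, and $\theta(x_k) = (0,0)$ for $k \geqslant 3$.

\begin{proposition}
\label{prop:sufficient}
Suppose that $\theta$ has a lift $\varphi$ with $\varphi(x_1) = a$, $\varphi(x_2) = b$ and $\varphi(r_j) = 1$ for all $j$. Then $K(r_1,\ldots,r_m)$ is transient in $V$.
\end{proposition}
\begin{proof}
For $k \geqslant 3$ we have $\varphi(x_k) \in [F,F]$. Let $u_k$ be the word obtained from $\varphi(x_k)$ by replacing $a$, $b$ with $x_1$, $x_2$, and let $f$ be the homeomorphism given by Lemma \ref{lem:one side}. Since $f$ is admissible and acts trivially on $\pi_1(H)$, it preserves $V$ and carries the class of $K(r_1,\ldots,r_m)$ to that of $K(f_*(r_1),\ldots,f_*(r_m))$. Moreover $\varphi = \varphi_0 \circ f_*$, where $\varphi_0 : \pi_1(N) \to F$ sends $x_1$, $x_2$ to $a$, $b$ and kills the other generators. Replacing $r_j$ by $f_*(r_j)$, we may therefore assume that each $r_j$ lies in the normal closure of $x_3, \ldots, x_g$.

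For $k \geqslant 3$, let $\Delta_k \subset H$ be the disk bounded by $\xi_k \times \{1\}$. Let $H'$ be obtained from $H$ by removing open regular neighborhoods of these disks, and let $V' \subset V$ be obtained by replacing $H$ with $H'$. We may take $\gamma$ to lie in $V'$. Let $V''$ be the union of $V'$ and thin neighborhoods of the disks
\[ \Delta_k \cup (\xi_k \times [-1,1]) \qquad (k \geqslant 3). \]
These neighborhoods miss $H'$, and they are 2-handles attached to $N$ along the curves $\xi_k \times \{-1\}$. Hence each $r_j$ is null-homotopic in $V''$, and $\gamma$ is homotopic to $\gamma_1\gamma_2$ in $V''$.

For $i = 1,2$, push $\eta_i \times \{1\}$ slightly into $H'$ to obtain a curve $\eta_i'$. It bounds a disk in $S^3$ consisting of an annulus in a collar of $\partial H'$, the annulus $\eta_i \times [-1,1]$, and a meridian disk of $N$. These two disks are disjoint from each other and from $B \cup T_1 \cup T_2$. The class of $\gamma_1\gamma_2$ is represented by a band sum of $\eta_1'$ and $\eta_2'$ along a band in $H' \cup T_1 \cup B \cup T_2$. Pushing the band off the collar, we can arrange that it meets the two disks only at its ends. The band sum then bounds an embedded disk in $S^3$.

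Thus $\gamma$ is homotopic in $V''$ to a trivial knot. By Lemma \ref{lem:handles} it is homotopic to a trivial knot in $V'$, and hence in $V$.
\end{proof}

For the opposite direction we lift the knot to a link, in the spirit of the covering links of Cochran-Orr \cite{CO93}.

\begin{proposition}
\label{prop:necessary}
Suppose that $K(r_1,\ldots,r_m)$ is homotopic in $V$ to a knot $K'$ that does not have $J$ as a companion. Then $\theta$ has a lift $\varphi$ with $\varphi(r_j) = 1$ for all $j$.
\end{proposition}
\begin{proof}
Put $Y = S^3 \setminus \bigcup_i \Int C_i$ and $Y_0 = S^3 \setminus \bigcup_i \Int Q_i$. Then $V \subset Y$, and $Y$ is obtained from the simply connected manifold $Y_0$ by attaching the 1-handles $T_i$. By assumption each $\partial C_i$ is compressible in $S^3 \setminus K'$. Let $S \subset \Int Y$ be a Seifert surface for $K'$ as in Lemma \ref{lem:locks}.

The universal cover $p : \widetilde{Y} \to Y$ consists of copies of $Y_0$ joined by copies of the $T_i$ in the pattern of a tree. Fix one copy $Z$ of $Y_0$, and let $N_Z$ and $H_Z$ be the copies of $N$ and $H$ in it. Let $\widetilde{T}_i$ be the lift of $T_i$ that meets $N_Z \cup H_Z$. Let $Z_i$ be the union of $\widetilde{T}_i$ and the component of its complement that does not contain $Z$. The sets $Z_i$ are simply connected and pairwise disjoint, and each of them meets $Z$ in a disk. Put
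\[ \widehat{H} = H_Z \cup Z_1 \cup Z_2, \qquad \widehat{N} = N_Z \cup Z_3 \cup \cdots \cup Z_{m+2}. \]
These two sets are disjoint. The only tubes attached to $H_Z$ are $\widetilde{T}_1$ and $\widetilde{T}_2$, so a path in $p^{-1}(V)$ that starts in $\widehat{H}$ stays in $\widehat{H}$. The same is true of $\widehat{N}$.

Let $B_i \subset Z_i$ be the lift of $B$ attached to $\widetilde{T}_i$. Each $\gamma_j$ is null-homotopic in $Y$, so it lifts to a loop based in $B_i$. For $j \neq i$ this loop lies in the simply connected set $Z_i$. For $j = i$ it passes through $\widetilde{T}_i$ and runs along the copy of $w_i$ in $Z$. Now take the lift of $\gamma$ based in $B_i$, and lift the homotopy from $\gamma$ to $K'$ starting with it. We obtain a lift $L_i$ of $K'$ such that
\begin{itemize}
\item for $i = 1,2$, the knot $L_i$ is homotopic in $\widehat{H}$ to the loop $y_i$ in $H_Z$; and
\item for $1 \leqslant j \leqslant m$, the knot $L_{j+2}$ is homotopic in $\widehat{N}$ to the loop $r_j$ in $N_Z$.
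\end{itemize}
The balls $B_i$ are distinct, so the $L_i$ are distinct components of $p^{-1}(K')$. Since $\pi_1(S) \to \pi_1(Y)$ is trivial, they bound pairwise disjoint lifts $S_i$ of $S$.

Given a loop in $\widetilde{Y} \setminus (L_1 \cup L_2)$, record $a^{\pm 1}$ when it crosses $S_1$ and $b^{\pm 1}$ when it crosses $S_2$, according to the sign of the crossing. As $S_1$ and $S_2$ are disjoint, this defines a homomorphism from $\pi_1(\widetilde{Y} \setminus (L_1 \cup L_2))$ to $F$. Let $\varphi$ be its restriction to $\pi_1(N_Z) = \pi_1(N)$.

The set $\widehat{N}$ misses $L_1 \cup L_2$, and in it $r_j$ is freely homotopic to $L_{j+2}$, which misses $S_1 \cup S_2$. Hence $\varphi(r_j) = 1$. For a loop $x$ in $N_Z$, the coordinates of $\ab(\varphi(x))$ are the linking numbers of $x$ with $L_1$ and $L_2$ in the simply connected manifold $\widetilde{Y}$. The set $\widehat{H}$ misses $x$, so these equal the linking numbers of $x$ with the loops $y_1$ and $y_2$ in $H_Z$. They can be computed in $Z \cong Y_0$, where they agree with the linking numbers in $S^3$. Thus $\ab \circ \varphi = \theta$.
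\end{proof}

\begin{example}
Let $g = 3$ and $m = 1$. The knot $K([x_1,x_2])$ is persistent in $V$, because the images of $x_1$ and $x_2$ under a lift of $\theta$ never commute. On the other hand, $K(x_3[x_1,x_2])$ is transient in $V$, as the lift with $x_3 \mapsto [b,a]$ shows.
\end{example}

\begin{theorem}
\label{thm:main}
Let $\mathcal{R} \subset \N$ be a recursively enumerable set and $J$ a non-trivial knot. There exist a handlebody $V \subset S^3$ and a computable sequence of knots $K_0, K_1, \ldots$ in $V$ with the following properties.
\begin{enumerate}
\item If $n \in \mathcal{R}$, then $K_n$ is transient in $V$.
\item If $n \notin \mathcal{R}$, then every knot homotopic to $K_n$ in $V$ has $J$ as a companion. In particular, $K_n$ is persistent in $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma = \langle x_1, \ldots, x_g \mid r_1, \ldots, r_m \rangle$ and $\theta_n$ be as in Theorem \ref{thm:lifting}. Let $V$ be the handlebody constructed above from $g$, $m$ and $J$. Let $\omega_n$ be the automorphism of $\pi_1(N)$ that sends $x_3$ to $x_3x_1^n$ and fixes the other generators. Put
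\[ K_n = K(\omega_n(r_1), \ldots, \omega_n(r_m)). \]
Such a knot can be computed from $n$, by concatenating fixed loops in $V$ and putting the result in general position.

The composite $\theta \circ \omega_n$ agrees with $\theta_n$ on the generators. Hence $\varphi \mapsto \varphi \circ \omega_n$ is a bijection from the lifts of $\theta$ that kill all the $\omega_n(r_j)$ to the lifts of $\theta_n : \Gamma \to \Z^2$. It does not change the images of $x_1$ and $x_2$. Now (1) follows from Theorem \ref{thm:lifting} (1) and Proposition \ref{prop:sufficient}, while (2) follows from Theorem \ref{thm:lifting} (2) and Proposition \ref{prop:necessary}.
\end{proof}

\begin{corollary}
\label{cor:undecidable}
There exists a handlebody $V \subset S^3$ for which no algorithm decides whether a given knot in $V$ is transient. More generally, for every knot type $J'$ there exists a handlebody $V \subset S^3$ for which no algorithm decides whether a given knot is homotopic in $V$ to a knot of type $J'$.
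\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} with $\mathcal{R}$ non-recursive, and with a knot $J$ whose bridge number exceeds that of $J'$. By Schubert \cite{Sch54}, the bridge number of a knot is at least that of any companion, so $J$ is not a companion of $J'$. A transient knot is homotopic to a knot of any type, since a local knot can be tied by a homotopy. Hence $K_n$ is homotopic in $V$ to a knot of type $J'$ if and only if $n \in \mathcal{R}$.
\end{proof}

Following \cite{KO16}, disjoint arcs $\tau_1, \ldots, \tau_k$ in $S^3$ that meet a knot $K$ exactly in their endpoints form a {\it transient system} if $K$ is transient in $\Nbd(K \cup \tau_1 \cup \cdots \cup \tau_k)$. The least possible $k$ is the {\it transient number} of $K$.

\begin{corollary}
\label{cor:systems}
No algorithm decides whether a given system of arcs is a transient system for a given knot in $S^3$.
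\end{corollary}
\begin{proof}
Given a knot $K$ in the handlebody $V$ of Corollary \ref{cor:undecidable}, triangulate $S^3$ so that $V$ and $K$ are subcomplexes. Let $X$ be the 1-skeleton of $V$. Then $\Nbd(V)$ is obtained from $\Nbd(X)$ by attaching 2-handles and 3-handles. By Lemma \ref{lem:handles}, $K$ is transient in $V$ if and only if it is transient in $\Nbd(X)$. Contracting and sliding edges of $X$ that are not in $K$, we can construct arcs $\tau_i$ with $\Nbd(X) = \Nbd(K \cup \tau_1 \cup \cdots \cup \tau_k)$. An algorithm that recognizes transient systems would therefore decide transience in $V$.
\end{proof}

\section{Disjoint surfaces in a closed 3-manifold}
\label{sec:surfaces}

Surfaces in this section are closed, oriented, embedded, and possibly disconnected. The following translation is standard.

\begin{lemma}
\label{lem:disjoint}
Let $W$ be a closed, connected, oriented $3$-manifold, and let $\theta : \pi_1(W) \to \Z^2$ be given by the intersection numbers with two classes in $H_2(W;\Z)$. These classes can be represented by disjoint surfaces if and only if $\theta$ has a lift.
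\end{lemma}
\begin{proof}
Disjoint representatives define a lift by recording crossings, as in Proposition \ref{prop:necessary}. Conversely, a lift is induced by a map $W \to S^1 \vee S^1$. The preimages of regular values on the two circles are disjoint representatives.
\end{proof}

Let $C \subset S^3$ be Thurston's tripus manifold \cite[Section 3.3]{Thu97}. It is the exterior of a handlebody of genus two, and it is hyperbolic with totally geodesic boundary. Harvey-Tweedy \cite{HT17} proved that $\pi_1(C)$ has no non-abelian free quotient; the first handlebody exterior with this property was found by Jaco \cite{Jac71}. Thus every homomorphism $\pi_1(C) \to F$ has cyclic image. We use copies of $C$ to impose relations on homomorphisms to $F$.

\begin{theorem}
\label{thm:surfaces}
For every recursively enumerable set $\mathcal{R} \subset \N$, there exist a closed, orientable, hyperbolic $3$-manifold $W$ and classes $\alpha_1, \alpha_2, \alpha_3 \in H_2(W;\Z)$ such that, for $n \in \N$, the classes $\alpha_1 + n \alpha_3$ and $\alpha_2$ can be represented by disjoint oriented surfaces if and only if $n \in \mathcal{R}$.
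\end{theorem}
\begin{proof}
Let $\Gamma = \langle x_1, \ldots, x_g \mid r_1, \ldots, r_m \rangle$ and $\theta_n$ be as in Theorem \ref{thm:lifting}. Let $W_0$ be the connected sum of $g$ copies of $S^2 \times S^1$, and identify $\pi_1(W_0)$ with the free group on $x_1, \ldots, x_g$. Take disjoint handlebodies $U_1, \ldots, U_m \subset W_0$ of genus two, where $U_j$ is a ball with two 1-handles that represent $x_1$ and $r_j$. Put $P = W_0 \setminus \bigcup_j \Int U_j$.

Myers \cite[Theorem 1.1]{Mye93} proved that, in a compact connected orientable 3-manifold, a non-empty proper 1-manifold that meets every boundary sphere at least twice is homotopic rel boundary to one whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. Applying this to the cores of the 1-handles, we may assume that $P$ has these properties.

The maps $H_1(\partial C) \to H_1(C)$ and $H_1(\partial U_j) \to H_1(U_j)$ are surjective, and their kernels are Lagrangian direct summands. So we can glue a copy $C^j$ of $C$ to $P$ along $\partial U_j$ in such a way that the two kernels coincide. Let $W$ be the resulting closed oriented manifold. The gluing identifies $H_1(C^j)$ with $H_1(U_j)$. It also identifies $H_1(W)$ with $H_1(W_0)$, as the same quotient of $H_1(P)$.

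The pieces $P$ and $C^j$ are irreducible, boundary-irreducible and atoroidal, and $P$ is anannular. Hence $W$ is a Haken manifold with no incompressible torus. Its first Betti number is $g \geqslant 2$, so it is not Seifert fibered. By Thurston's hyperbolization theorem \cite{Thu82}, $W$ is hyperbolic.

Let $\alpha_i \in H_2(W;\Z)$ be Poincar\'e dual to the exponent sum of $x_i$. Intersection with the pair $(\alpha_1 + n\alpha_3, \alpha_2)$ is then the homomorphism $H_1(W) \to \Z^2$ determined by $\theta_n$. By Lemma \ref{lem:disjoint} and Theorem \ref{thm:lifting}, it remains to show that this homomorphism has a lift on $\pi_1(W)$ if and only if $\theta_n$ has a lift on $\Gamma$.

Suppose first that $\varphi : \Gamma \to F$ is a lift, and regard it as a homomorphism on $\pi_1(W_0)$. Since $\varphi(r_j) = 1$, its restriction to $\pi_1(U_j)$ has cyclic image, and so factors through $H_1(U_j) = H_1(C^j)$. By the Seifert-van Kampen theorem, the restriction of $\varphi$ to $\pi_1(P)$ extends to $\pi_1(W)$. The extension is a lift because $H_1(P) \to H_1(W)$ is onto.

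Conversely, let $\psi : \pi_1(W) \to F$ be a lift. Its restriction to $\pi_1(C^j)$ has cyclic image, and so factors through $H_1(C^j) = H_1(U_j)$. Hence $\psi$ kills the meridians of each $U_j$. Its restriction to $\pi_1(P)$ therefore descends to a lift $\varphi : \pi_1(W_0) \to F$ of $\theta_n$ for which $\varphi(\pi_1(U_j))$ is cyclic. So $\varphi(x_1)$ and $\varphi(r_j)$ lie in a common cyclic subgroup of $F$. The map $\ab$ is injective on this subgroup, because $\ab(\varphi(x_1)) \neq 0$. Since $\theta_n(r_j) = 0$, we get $\varphi(r_j) = 1$. Thus $\varphi$ is defined on $\Gamma$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\begin{enumerate}
\item
Transience in a handlebody $V$ can always be confirmed in finite time: list all knots in $V$, test their homotopy classes in the free group $\pi_1(V)$, and apply Haken's algorithm. So, when $\mathcal{R}$ is not recursive, the persistent knots among the $K_n$ do not form a recursively enumerable set. Consequently, any obstruction to transience that can be verified by a finite computation fails to detect infinitely many of them.

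\vspace{1em}

\item
The knotted tubes are needed only to turn a link into a knot. For links, undecidability already appears in the complement of the standard Heegaard surface. Let $L(n) \subset H \cup N$ be a link whose components represent $y_1$, $y_2$ and $\omega_n(r_1), \ldots, \omega_n(r_m)$. Then $L(n)$ is homotopic in $H \cup N$ to a trivial link of $S^3$ if and only if $n \in \mathcal{R}$. Indeed, spanning disks for such a trivial link give a lift as in Proposition \ref{prop:necessary}. Conversely, if $n \in \mathcal{R}$, apply $f$ and attach the 2-handles to $N$ as in Proposition \ref{prop:sufficient}. The link then becomes homotopic to the union of $\eta_1'$, $\eta_2'$ and $m$ small circles, and Lemma \ref{lem:handles} applies.

\vspace{1em}

\item
The genus of our handlebody depends on the size of a Diophantine description of a non-recursive set, and we have made no attempt to minimize it. In a solid torus transience is decidable: if the solid torus is unknotted then every knot is transient, and otherwise only the null-homotopic knots are.
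\begin{question}
What is the least genus of a handlebody in $S^3$ in which transience is undecidable? Is it greater than two?
\end{question}

\vspace{1em}

\item
Corollary \ref{cor:systems} concerns a prescribed system of arcs. It does not settle the computability of the transient number, which is a minimum over all systems.
\begin{question}
Is the transient number of a knot computable?
\end{question}
\end{enumerate}

\end{document}
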